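\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Embedding theorems for flexible varieties: a short proof]{A short proof of the embedding theorems for flexible varieties}
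\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E25, 14L30, 14R10}
\keywords{Closed embedding, flexible variety, unipotent group, linear algebraic group}

\begin{abstract}
Let $X$ be a smooth flexible variety and $Z$ an affine variety with $\max(2\dim Z+1,\dim TZ)\le\dim X$. We show by an elementary argument that $Z$ has a closed embedding into $X$ as soon as there is a finite morphism $\A^{\dim Z}\to X$. Both embedding theorems of Kaliman follow, because orbits of unipotent groups are closed. So does the extension of his result for special linear and symplectic groups to all connected linear algebraic groups without nontrivial characters.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\bk$ of characteristic zero. For an affine variety $Z$, possibly singular or reducible, with Zariski tangent bundle $TZ$, put
\[
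\ED(Z)=\max(2\dim Z+1,\ \dim TZ).
\]
By a theorem of Holme \cite{Hol}, Kaliman \cite{Ka91} and Srinivas \cite{Sr}, $Z$ has a closed embedding into $\A^n$ whenever $\ED(Z)\le n$. It is natural to ask which other targets have this property. Feller and van Santen \cite{FvS} embedded every smooth $Z$ into every simple algebraic group of dimension at least $2\dim Z+2$. Kaliman reached the bound $\ED(Z)$ for special linear groups in \cite{Ka21b}, and then for symplectic groups in \cite{Ka25}. The last paper deduces these cases from general results on flexible varieties (see Definition \ref{d:flex}). Our purpose is to give a short proof of its two main theorems, which are the following.

\begin{thm}\label{t:I}
Let $\G_a^m$ act on a smooth flexible variety $X$, and let $Z$ be an affine variety with $\ED(Z)\le\dim X$. If some orbit has dimension at least $\dim Z$, then $Z$ has a closed embedding into $X$.
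\end{thm}

\begin{thm}\label{t:II}
Let $G$ be a connected linear algebraic group without nontrivial characters, and let $G',G''$ be closed unipotent subgroups with $G'\cap G''=\{e\}$. Every affine variety $Z$ with $\dim Z\le\dim G'+\dim G''$ and $\ED(Z)\le\dim G$ has a closed embedding into $G$.
\end{thm}

These statements are stronger than the originals. In \cite[Theorem 1.1]{Ka25} \emph{every} orbit must have dimension at least $\dim Z$, and in \cite[Theorem 1.2]{Ka25} the groups $G'$ and $G''$ must be commutative. We obtain both from a single result.

\begin{thm}\label{t:main}
Let $X$ be a smooth flexible variety and $Z$ an affine variety of dimension $d$ with $\ED(Z)\le\dim X$. If there is a finite morphism $\A^d\to X$, then $Z$ has a closed embedding into $X$.
\end{thm}

Since commutativity is no longer needed, the restriction to types $A_n$ and $C_n$ in \cite{Ka25} disappears.

\begin{cor}\label{c:groups}
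Let $G$ be a connected linear algebraic group without nontrivial characters, for instance $\SL_n(\bk)$, $\Sp_{2n}(\bk)$ or any other semisimple group. Every affine variety $Z$ with $\ED(Z)\le\dim G$ has a closed embedding into $G$.
\end{cor}

To our knowledge the corollary is new in this generality. It is optimal: if $2d\ge\dim G>0$, then some smooth affine variety of dimension $d$ does not embed into $G$ \cite[Corollary 4.4]{FvS}. The remaining corollaries of \cite{Ka25}, which concern images of $X$ under finite morphisms, are recovered in Corollary \ref{c:finite}.

The difficulty in all these results is properness, since injective immersions exist for every smooth flexible $X$ with $\ED(Z)\le\dim X$ \cite[Theorem 3.7]{Ka21a}. In \cite{Ka25}, $Z$ is placed in an affine space that maps onto $X$. The locus at infinity where this map fails to be proper is then estimated by means of equivariant completions and equivariant resolution of indeterminacy. For Theorem \ref{t:II} this has to be done in a family over $G''\backslash G$.

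We start instead with a proper morphism $f\colon Z\to X$ and perturb it to
\[
f_a(z)=g_{a(z)}(f(z)).
\]
Here $g_t$ is a composition of $\G_a$-actions with time parameters $t=(t_1,\dots,t_N)$, and $a$ is an affine-linear function of $z$. A dimension count shows that $f_a$ is an injective immersion for general $a$. The key point is that \emph{the family $g_t$ can be fixed before $f$ is chosen}. As $f(z)=g_{a(z)}^{-1}(f_a(z))$, wherever $f_a(z)$ stays bounded $f(z)$ grows no faster than a fixed power of $z$. Hence every $f_a$ is proper if $f$ grows faster than this power. We arrange this by passing through $\A^d$ and raising the coordinates to a high power.

The dimension count is not new in method. Perturbations by a polynomial map inserted into a spray are used by Forstneri\v c \cite[Section 4]{Fo} and Kusakabe \cite{Ku}, and Proposition \ref{p:imm} is a variant of \cite[Corollary 1.4]{Ku} that allows singular $Z$. Lemma \ref{l:word} is a simple form of the iteration in \cite[Section 2]{Ku}; compare \cite[Proposition 1.16]{AFKKZ}. Feller and van Santen \cite{FvS} already draw properness from Noether normalization, using perturbations that preserve a fibration over $\A^d$. The use of high powers recalls Nagata's proof of the normalization lemma, and the two-sided action of $G'\times G''$ is taken from \cite{Ka25}. Our contribution is Proposition \ref{p:proper}, which allows perturbations in all directions.

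Section 2 contains the dimension count and Section 3 the growth estimate. Theorems \ref{t:main} and \ref{t:I} are proved in Section 4, and Theorem \ref{t:II} and Corollary \ref{c:groups} in Section 5. The proofs use only textbook facts; none of the results quoted above is needed.

\section{Flexible varieties}

The \emph{velocity} of a $\G_a$-action $\varphi$ at a point $x$ is the vector $\frac{d}{d\tau}\big|_{\tau=0}\varphi_\tau(x)$.

\begin{defi}\label{d:flex}
(1) A smooth irreducible quasi-affine variety $X$ is \emph{flexible} if, for every $x\in X$, the velocities at $x$ of the $\G_a$-actions on $X$ span $T_xX$.

(2) A \emph{word} on $X$ is a family of automorphisms
\[
g_t=\varphi^N_{t_N}\circ\dots\circ\varphi^1_{t_1},\qquad t=(t_1,\dots,t_N)\in H=\A^N,
\]
where $\varphi^1,\dots,\varphi^N$ are $\G_a$-actions on $X$. Note that $(t,x)\mapsto(t,g_t(x))$ is an automorphism of $H\times X$.

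(3) For $x\in X$, the \emph{critical set} $\Sigma_x(g)$ is the closed subset of $H$ on which $t\mapsto g_t(x)$ is not a submersion.
\end{defi}

\begin{rem}
Flexibility is often defined by the transitivity of the group $\SAut(X)$ generated by all $\G_a$-actions. We recall from \cite{AFKKZ} why this implies (1). Fix $x$, and take a word for which the closure $Y$ of $\{g_t(x)\}_{t\in H}$ has maximal dimension. Composing with one more action gives an irreducible closure containing $Y$, hence equal to $Y$. So $Y$ is $\SAut(X)$-stable, and $Y=X$. By generic smoothness, $t\mapsto g_t(x)$ is a submersion at some $t$. Its partial derivatives there are velocities of conjugates of the $\varphi^i$. Thus (1) holds at one point, and by transitivity at all points.
\end{rem}

\begin{lem}\label{l:word}
Let $X$ be a smooth flexible variety and $d\ge0$. There is a word $g$ such that $\codim_H\Sigma_x(g)>d$ for all $x\in X$.
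\end{lem}

\begin{proof}
Spanning the tangent space is an open condition, so the velocities of finitely many actions span every $T_xX$. Let $\gamma_\tau$, $\tau\in\A^s$, be the word formed by these actions. Then $0\notin\Sigma_x(\gamma)$, so $\dim\Sigma_x(\gamma)\le s-1$ for all $x$. Put
\[
g_t=\gamma_{\tau_d}\circ\dots\circ\gamma_{\tau_0},\qquad t=(\tau_0,\dots,\tau_d)\in H=(\A^s)^{d+1}.
\]
Let $x_0=x$ and $x_{j+1}=\gamma_{\tau_j}(x_j)$. As a function of $\tau_j$ alone, $g_t(x)$ is the map $\tau_j\mapsto\gamma_{\tau_j}(x_j)$ followed by an automorphism of $X$. Hence $t\in\Sigma_x(g)$ forces $\tau_j\in\Sigma_{x_j}(\gamma)$ for every $j$. Since $x_j$ depends only on $\tau_0,\dots,\tau_{j-1}$, choosing the $\tau_j$ one after another gives $\dim\Sigma_x(g)\le(d+1)(s-1)=\dim H-d-1$.
\end{proof}

\begin{nota}\label{n:main}
Let $X$ be a smooth flexible variety of dimension $n$, and let $Z\subset\A^r$ be a closed subvariety of dimension $d$. Fix a word $g$ as in Lemma \ref{l:word}, and let $A$ be the vector space of affine-linear maps $\A^r\to H$. For a morphism $f\colon Z\to X$ and $a\in A$ define
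\[
f_a\colon Z\to X,\qquad f_a(z)=g_{a(z)}(f(z)).
\]
A lower star denotes the differential. An \emph{immersion} is a morphism whose differential is injective on every Zariski tangent space.
\end{nota}

\begin{prop}\label{p:imm}
If $\ED(Z)\le n$, then for every morphism $f\colon Z\to X$ and general $a\in A$ the morphism $f_a$ is an injective immersion.
\end{prop}

\begin{proof}
For $z\ne z'$ in $Z$ and $0\ne v\in T_zZ\subset\bk^r$, the linear maps
\[
a\mapsto a(z),\qquad a\mapsto(a(z),a(z')),\qquad a\mapsto(a(z),a_*v)
\]
from $A$ to $H$, $H^2$ and $H^2$ are surjective. So taking preimages under them preserves codimension. Call the pair $(a,z)$ \emph{regular} if $a(z)\notin\Sigma_{f(z)}(g)$; this is an open condition on $A\times Z$. It suffices to show that none of the following three locally closed sets dominates $A$.

(i) Let $I_1$ be the set of pairs $(a,z)$ that are not regular. By Lemma \ref{l:word}, its fiber over each $z$ has codimension greater than $d$ in $A$. Hence $\dim I_1<\dim A$.

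(ii) Let $I_2$ be the set of triples $(a,z,z')$ such that $(a,z)$ is regular, $z\ne z'$ and $f_a(z)=f_a(z')$. Fix $z,z'$ and put $(t,t')=(a(z),a(z'))$. The conditions on $a$ read
\[
t\notin\Sigma_{f(z)}(g),\qquad g_t(f(z))=g_{t'}(f(z')).
\]
For each $t'$, the solutions $t$ form a fiber of a submersion to $X$, which is empty or of codimension $n$ in $H$. Hence $\dim I_2\le 2d+\dim A-n<\dim A$.

(iii) Let $I_3$ be the set of triples $(a,z,v)$ such that $(a,z)$ is regular, $0\ne v\in T_zZ$ and $(f_a)_*v=0$. Fix $z,v$ and put $(t,w)=(a(z),a_*v)$. By the chain rule,
\begin{equation}\label{e:chain}
(f_a)_*v=L_t(w)+(g_t)_*f_*v,
\end{equation}
where $L_t$ is the differential at $t$ of the map $H\to X$, $t\mapsto g_t(f(z))$. For each $t\notin\Sigma_{f(z)}(g)$ the linear map $L_t$ is surjective, so the $w$ for which \eqref{e:chain} vanishes form an affine subspace of codimension $n$. Hence $\dim I_3\le\dim TZ+\dim A-n\le\dim A$. The nonempty fibers of $I_3\to A$ are stable under rescaling of $v$, so they have positive dimension. Thus the image of $I_3$ has dimension less than $\dim A$.
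\end{proof}

\section{Criterion of Properness}

We keep Notation \ref{n:main}. It remains to choose $f$.

\begin{prop}\label{p:proper}
Let $\iota\colon\A^d\to X$ and $p=(p_1,\dots,p_d)\colon Z\to\A^d$ be finite morphisms. For all sufficiently large $M$, the morphism
\[
f=\iota(p_1^M,\dots,p_d^M)\colon Z\to X
\]
has the property that $f_a$ is proper for every $a\in A$.
\end{prop}

\begin{proof}
We first define two constants that depend neither on $M$ nor on $a$. Since $p$ is finite, each coordinate function $z_j$ on $Z\subset\A^r$ satisfies a monic equation whose coefficients are polynomials in $p_1,\dots,p_d$. Let $C\ge1$ bound the degrees of these polynomials.

Next, the morphism
\[
F\colon H\times\A^d\to H\times X,\qquad F(t,u)=(t,g_t(\iota(u))),
\]
is finite, being $\mathrm{id}\times\iota$ followed by an automorphism. Cover $X$ by finitely many affine open sets $V$. On each $F^{-1}(H\times V)$, each coordinate $u_i$ of $\A^d$ satisfies an equation
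\begin{equation}\label{e:int}
u_i^{\,q}+\sum_{l=1}^{q}c_l(F(t,u))\,u_i^{\,q-l}=0,\qquad c_l\in\bk[V][t_1,\dots,t_N].
\end{equation}
Let $D\ge0$ bound the degrees in $t$ of the coefficients $c_l$ of these finitely many equations. We claim that every $M>CD$ works.

We apply the valuative criterion of properness \cite[Theorem II.4.7]{Ha}. Let $\cO\supset\bk$ be a valuation ring with fraction field $K$. Write the valuation multiplicatively, so that $\cO=\{y\in K:|y|\le1\}$. Given $z\in Z(K)$ with $x:=f_a(z)\in X(\cO)$, we must show that $z\in Z(\cO)$, that is, $|z_j|\le1$ for all $j$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $\mu\ge1$ and $y\in K$ is a root of a monic polynomial whose coefficients have absolute value at most $\mu$, then $|y|\le\mu$.
\end{itemize}
Indeed, otherwise the leading term would be strictly larger than all the others.

Put $\lambda=\max(1,|p_1(z)|,\dots,|p_d(z)|)$. By $(*)$,
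\begin{equation}\label{e:z}
|z_j|\le\lambda^C\quad\text{for all }j.
\end{equation}
Let $t=a(z)$ and $u=(p_1(z)^M,\dots,p_d(z)^M)$, so that $F(t,u)=(t,x)$. As $a$ is affine-linear, all coordinates of $t$ have absolute value at most $\lambda^C$. As $\cO$ is local, $x\in V(\cO)$ for some $V$ in our cover, and every function in $\bk[V]$ has absolute value at most $1$ at $x$. Therefore $|c_l(t,x)|\le\lambda^{CD}$ in \eqref{e:int}. Now $(*)$ gives $|p_i(z)|^M=|u_i|\le\lambda^{CD}$ for all $i$, whence
\[
\lambda^M\le\lambda^{CD}.
\]
Since $M>CD$, this forces $\lambda=1$, and \eqref{e:z} completes the proof.
\end{proof}

\section{Main Theorem I}

Recall that a proper injective immersion is a closed embedding: it is finite, and \cite[Theorem 14.9]{Har} applies.

\begin{proof}[Proof of Theorem \ref{t:main}]
Realize $Z$ as a closed subvariety of some $\A^r$, and fix $g$ and $A$ as in Notation \ref{n:main}. Noether normalization gives a finite morphism $p\colon Z\to\A^d$. By Proposition \ref{p:proper} there is an $f\colon Z\to X$ for which all the $f_a$ are proper. By Proposition \ref{p:imm}, a general $f_a$ is also an injective immersion.
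\end{proof}

Finite morphisms $\A^d\to X$ are supplied by the classical Kostant--Rosenlicht theorem, whose proof we recall.

\begin{lem}\label{l:KR}
The orbits of a unipotent group $U$ acting on a quasi-affine variety are closed.
\end{lem}

\begin{proof}
Suppose that an orbit $O$ differs from its closure $\bar O$. Since $\bar O$ is quasi-affine, the regular functions on $\bar O$ that vanish on the proper closed subset $\bar O\setminus O$ form a nonzero rational $U$-module. As $U$ is unipotent, this module contains a nonzero invariant. That function is constant on $O$, hence on $\bar O$, yet it has a zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:I}]
Let $O$ be an orbit with $\dim O\ge d=\dim Z$. In characteristic zero, closed subgroups of $\G_a^m$ are linear subspaces, and an orbit is isomorphic to the quotient of the group by a stabilizer. So $O$ is an affine space, and it is closed in $X$ by Lemma \ref{l:KR}. A linear subspace $\A^d\subset O$ provides the finite morphism required by Theorem \ref{t:main}.
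\end{proof}

The next statement is not needed for the main theorems. Applied to the varieties of Theorem \ref{t:I} and Corollary \ref{c:groups}, it gives \cite[Corollaries 1.3 and 1.5]{Ka25}, where the finite morphism is understood to be surjective. We do not need $Y$ to be normal or $S$ to contain its singular locus.

\begin{cor}\label{c:finite}
Under the assumptions of Theorem \ref{t:main}, let $\psi\colon X\to Y$ be a finite surjective morphism and $S\subset Y$ a closed subset with $\codim_YS>d$. Then $Z$ has a closed embedding into $Y$ whose image misses $S$.
\end{cor}

\begin{proof}
With $f$ as in Proposition \ref{p:proper}, every $\psi\circ f_a$ is proper. We repeat the proof of Proposition \ref{p:imm} with $\psi\circ f_a$ in place of $f_a$. Step (i) is unchanged. In (ii), one fiber of a submersion is replaced by finitely many.

For (iii), let $X_j$ be the locally closed subset of $X$ where $\dim\Ker\psi_*=j$. By generic smoothness, the restriction of $\psi$ to a component of $X_j$ has rank equal to the dimension of that component at a general point. Hence $\dim X_j\le n-j$. So the $t\notin\Sigma_{f(z)}(g)$ with $g_t(f(z))\in X_j$ form a set of codimension at least $j$. For each of them, the $w$ for which \eqref{e:chain} lies in $\Ker\psi_*$ form an affine subspace of codimension $n-j$. The total codimension is at least $n$, as before.

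Finally, $\psi^{-1}(S)$ has codimension greater than $d$ in $X$. For fixed $z$, the $a$ with $(a,z)$ regular and $f_a(z)\in\psi^{-1}(S)$ therefore form a set of codimension greater than $d$ in $A$. As in (i), such pairs $(a,z)$ do not dominate $A$.
\end{proof}

\section{Main Theorem II}

Let $G$ be a connected linear algebraic group without nontrivial characters. It has a Levi decomposition $G=R\rtimes L$ with $R$ unipotent and $L$ connected reductive. Since $L$ has no nontrivial characters, it is semisimple. Let $U^+$ and $U^-$ be the unipotent radicals of two opposite Borel subgroups of $L$. The following fact is well known \cite[Proposition 5.4]{AFKKZ}.

\begin{lem}\label{l:G}
The variety $G$ is flexible.
\end{lem}

\begin{proof}
The span of the Lie algebras of the $\G_a$-subgroups of $G$ is stable under the adjoint action, so it is an ideal of $\Lie G$. It contains $\Lie R$, $\Lie U^+$ and $\Lie U^-$, which together generate $\Lie G$. So it equals $\Lie G$. When these subgroups act by left multiplication, their velocities are right-invariant vector fields spanning $T_eG$, and hence spanning every tangent space.
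\end{proof}

\begin{proof}[Proof of Theorem \ref{t:II}]
The unipotent group $G'\times G''$ acts on $G$ by $(g',g'').x=g'x(g'')^{-1}$. The stabilizer of $e$ is trivial because $G'\cap G''=\{e\}$. So the orbit of $e$ is isomorphic to $G'\times G''$, which as a variety is an affine space of dimension at least $\dim Z$. This orbit is closed by Lemma \ref{l:KR}. In view of Lemma \ref{l:G}, Theorem \ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:groups}]
The unipotent subgroups $G'=RU^+$ and $G''=U^-$ intersect trivially. Since $L$ has at least $\rk L$ positive roots, $\dim G\ge\dim L\ge3\rk L$. Hence
\[
\dim G'+\dim G''=\dim G-\rk L\ge\tfrac23\dim G\ge\dim Z,
\]
and Theorem \ref{t:II} applies.
\end{proof}

\begin{rem}
Let $X$ be a smooth flexible variety with $\dim X\ge2d+1$. By Theorem \ref{t:main}, $X$ contains a closed copy of every smooth affine variety of dimension $d$ if and only if it contains a closed copy of $\A^d$. We do not know whether every such $X$ does.
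\end{rem}

\end{document}
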